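\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Free cooling of rough inelastic spheres:\\ Haff's law, self-similar solutions and algebraic tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the spatially homogeneous Boltzmann equation for inelastic hard spheres that spin, with normal restitution coefficient $\alpha\in[0,1)$ and tangential restitution coefficient $\beta\in(-1,1)$. On this whole range we prove that a self-similar solution exists, and that the translational and rotational temperatures both obey Haff's law. We also find the exact order of the tails of every isotropic self-similar profile. They are algebraic, of order $3+\nu_0$ for the spin and $4+\nu_0$ for the velocity, where $\nu_0$ is the rescaled collision frequency of a particle at rest. Thus any amount of roughness destroys the exponential velocity tail of smooth spheres. The proofs rest on a non-concentration estimate in rescaled variables, which comes from a new regularity property of the gain term.
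\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The model}

The gas consists of identical spheres of unit mass in $\R^3$. The state of a sphere is $y=(v,w)\in\R^3\times\R^3$, where $v$ is its velocity and $w$, its \emph{spin}, is the angular velocity multiplied by the radius. The moment of inertia is $\kappa$ times the squared radius, with $0<\kappa\le 2/3$ (a homogeneous ball has $\kappa=2/5$). We put
\[
|y|^2=|v|^2+\kappa|w|^2 .
\]
Let two spheres $y,y_*$ touch, and let $n\in\Sp^2$ point from the first center to the second. We write $x_t=x-(x\cdot n)n$ for $x\in\R^3$, and
\[
u=v-v_*,\qquad W=w+w_*,\qquad h=(u\cdot n)_+ .
\]
The relative velocity of the contact points is $u+W\times n$. The collision multiplies its normal part by $-\alpha$ and its tangential part by $-\beta$. Throughout the paper
\[
0\le\alpha<1,\qquad -1<\beta<1 .
\]
The excluded value $\beta=-1$ corresponds to smooth spheres. The outgoing states are
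\begin{equation}\label{rule}
v'=v-J,\qquad v_*'=v_*+J,\qquad w'=w-\frac{n\times J}{\kappa},\qquad w_*'=w_*-\frac{n\times J}{\kappa},
\end{equation}
where
\[
J=K_n(u+W\times n),\quad K_nx=a\,(x\cdot n)n+b\,x_t,\quad a=\frac{1+\alpha}2,\quad b=\frac{\kappa(1+\beta)}{2(1+\kappa)} .
\]
Note that $0<b<2/5$ and $1/2\le a<1$.

The distribution $f_t$ of the states is a probability measure on $\R^6$. It solves
\begin{equation}\label{B}
\partial_tf=Q(f)=Q^+(f)-\nu_ff,\qquad f_0=f_{\rm in},
\end{equation}
with
\[
\la Q^+(f),\varphi\ra=\iiint h\,\varphi(y')\,dn\,f(dy)f(dy_*),\qquad \nu_f(v)=\int|v-v_*|\,f(dy_*).
\]
Here $dn$ is the surface measure divided by $\pi$, so that $\int h\,dn=|u|$. Exchanging the particles and changing $n$ into $-n$ gives
\[
\la Q(f),\varphi\ra=\frac12\iiint h\,\Delta\varphi\,dn\,f(dy)f(dy_*),\qquad
\Delta\varphi=\varphi(y')+\varphi(y_*')-\varphi(y)-\varphi(y_*).
\]
Mass and momentum are conserved, and we work in the frame where $\int v\,f=0$. A collision dissipates the energy
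\[
d=-\Delta|y|^2=\frac{1-\alpha^2}2\,(u\cdot n)^2+\frac{\kappa(1-\beta^2)}{2(1+\kappa)}\,|u_t+W\times n|^2 .
\]
The vector $\int h\,n\,dn$ is parallel to $u$, so $\int h\,u\cdot(W\times n)\,dn=0$. Hence there is $c_1>0$ such that
\begin{equation}\label{diss}
\frac12\int h\,d\;dn\ge c_1|u|\,\big(|u|^2+|W|^2\big).
\end{equation}
The energy and its dissipation are
\[
E(f)=\int|y|^2f,\qquad D(f)=\frac12\iiint h\,d\;dn\,f(dy)f(dy_*).
\]

\subsection{Rescaled variables}

Let $\tau=\log(1+t)$, and let $g_\tau$ be the image of $f_t$ under $y\mapsto(1+t)y$. The rule (\ref{rule}) is linear and $h$ is homogeneous of degree one, so (\ref{B}) is equivalent to
\begin{equation}\label{resc}
\partial_\tau g+\nabla_y\cdot(y\,g)=Q(g),\qquad g_0=f_{\rm in}.
\end{equation}
A measure is \emph{isotropic} if it is invariant under $y\mapsto Oy=(Ov,Ow)$ for all $O\in SO(3)$. A \emph{profile} is an isotropic probability measure $G\ne\delta_0$ such that
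\begin{equation}\label{prof}
\nabla_y\cdot(y\,G)=Q(G),\qquad \int(1+|v|)\,|y|^2\,G<\infty .
\end{equation}
The last condition says that the energy and its dissipation are finite. The image of $G$ under $y\mapsto y/(1+t)$ is then a self-similar solution of (\ref{B}), known in physics as a homogeneous cooling state.

\subsection{Motivation}

Real grains have friction, and their collisions exchange translational and rotational energy. Rough inelastic spheres are the standard model of this effect \cite{JR,GS,BP}. Their kinetic theory relies on two assumptions. The first is that both temperatures decay like $t^{-2}$, as Haff \cite{Haff} predicted for granular gases. The second is that a homogeneous cooling state exists. This state is the reference around which transport coefficients are computed \cite{GS,KSG}. It has been studied through Maxwellian and Sonine approximations and through simulations \cite{HZ,LHMZ,BPKZ,SKS}. Meg\'{\i}as and Santos \cite{MS} argued formally that its spin marginal has an algebraic tail and that its velocity marginal has an exponential one.

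The mathematical theory concerns smooth spheres. Moment bounds and tails were studied in \cite{GPV,BGP}, and the Cauchy problem in \cite{MMR}. Mischler and Mouhot \cite{MM} proved Haff's law for $L^p$ data and constructed self-similar profiles with exponential tails. They later proved uniqueness and stability for weak inelasticity \cite{MM3}. Alonso and Lods extended Haff's law to variable restitution coefficients \cite{AL1} and gave a proof based on entropy \cite{AL2}. To our knowledge, neither Haff's law nor the existence of a cooling state has been proved for rough spheres, for any value of the parameters.

Roughness creates a difficulty that has no counterpart in these works: the collision frequency does not depend on the spin. For smooth spheres $D\ge cE^{3/2}$, and the upper bound in Haff's law follows at once. For rough spheres this inequality is false, since a slow particle can store any amount of rotational energy and seldom collides. In the variables (\ref{resc}) that energy grows like $e^{2\tau}$ during a free flight. It is controlled only if few particles leave a collision with a very small velocity. The same mechanism makes the high moments of the profile infinite.

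\subsection{Notation}

We write $\la v\ra=1+|v|$ and $\la y\ra=1+|y|$. Narrow convergence is convergence against bounded continuous functions. For a probability measure $g$ we set
\[
M(g)=\int|v|\,g,\qquad F(g)=\iint|u|\,|W|\,g(dy)g(dy_*),\qquad
U(g)=\sup_{x\in\R^3}\int\frac{g(dy)}{|v-x|}.
\]
All constants may depend on $\alpha,\beta,\kappa$. Unnumbered constants $c,C>0$ may change from line to line.

\subsection{Main results}

We begin with the existence of the cooling state.

\begin{theo}\label{thE}
For all $\alpha\in[0,1)$, $\beta\in(-1,1)$ and $\kappa\in(0,2/3]$, there exists a profile.
\end{theo}

The next result is Haff's law. It requires no symmetry of the data.

\begin{theo}\label{thH}
Let $f_{\rm in}$ be a probability measure with zero momentum such that
\begin{equation}\label{data}
E(f_{\rm in})+U(f_{\rm in})+\int_{|v|\le1}\frac{|w|^2}{|v|^2}\,f_{\rm in}<\infty .
\end{equation}
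Then the solution of (\ref{B}) satisfies, for all $t\ge1$,
\[
\frac c{t^2}\le\int|v|^2f_t\le\frac C{t^2},\qquad \frac c{t^2}\le\int|w|^2f_t\le\frac C{t^2}.
\]
The constants depend on $f_{\rm in}$ only through an upper bound for (\ref{data}).
\end{theo}

Condition (\ref{data}) holds, for instance, for every density bounded by $C\la y\ra^{-9}$. The last result describes all profiles.

\begin{theo}\label{thT}
Let $G$ be a profile and let $\nu_0=\nu_G(0)=\int|v|\,G$. Then $\nu_0>0$ and $G$ has a density. For $s\ge0$,
\[
\int|w|^s\,G<\infty\iff s<3+\nu_0,\qquad\quad \int|v|^s\,G<\infty\iff s<4+\nu_0 .
\]
Moreover there is $c>0$ such that, for all $R\ge1$,
\begin{equation}\label{low}
G(|w|\ge R)\ge c\,R^{-3-\nu_0},\qquad G(|v|\ge R)\ge c\,R^{-4-\nu_0}.
\end{equation}
\end{theo}

\begin{rem}
Theorem \ref{thT} confirms that the spin tail is algebraic, as predicted in \cite{MS}. It also shows that an exponential law for the velocity cannot hold asymptotically, although such a law may be accurate over a long intermediate range.
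\end{rem}

\subsection{Method of proof}

The strategy is that of \cite{MM}. In rescaled variables, the regularity of the gain term and the expanding drift prevent concentration, uniformly in time. This gives Haff's law and a compact convex invariant set, and a fixed point in that set is a profile. The fixed point step goes back to \cite{GPV,EMR}.

We measure concentration by Riesz potentials of the velocity marginal, as Carleman did for elastic collisions \cite{Car}, instead of $L^p$ norms. The key observation is that the tangential part of $v'$, as a function of $n$, is a conformal vector field on the sphere. It is therefore described by a complex quadratic polynomial. This yields a bound on $\int h\,|v'|^{-\gamma}dn$ for every $\gamma<2$, uniform in the spins.

For rough spheres, non-concentration is needed for the upper bound on the energy as well as for the lower bound. Let $\nu>0$ be a lower bound for the collision frequency. During a free flight $|w|^2|v|^{-\gamma}$ grows at rate $2-\gamma$, while flights end at rate at least $\nu$. So the range $\gamma<2$ is just enough. The tails require the optimal range $\gamma<3$. We reach it for profiles by averaging over rotations and dilations, and we then use a Povzner inequality in the spirit of \cite{BGP}.

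\subsection{The Cauchy problem and the mild form}

A \emph{solution} of (\ref{B}) is a narrowly continuous family of probability measures with locally bounded energy, which satisfies (\ref{B}) against bounded continuous functions and such that
\begin{equation}\label{class}
\int_0^T\!\!\int|v|\,|y|^2\,f_t(dy)\,dt<\infty\qquad\text{for all }T>0.
\end{equation}
A solution is locally Lipschitz in total variation, and $Q^+(f_t)$ and $\nu_{f_t}f_t$ are continuous in that norm. All these measures therefore have densities with respect to one fixed measure, and we may compute as in $L^1$. By (\ref{class}), $f$ is absolutely continuous for the norm $\|\mu\|=\int(1+|y|^2)|\mu|$. In particular $E(f)'=-D(f)$.

\begin{prop}\label{cauchy}
Every probability measure with finite energy is the initial value of a unique solution. On sets of bounded energy, $f_{\rm in}\mapsto f_t$ is narrowly continuous. Isotropy is preserved.
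\end{prop}

\begin{proof}
We adapt the classical arguments (see \cite{DiB,MMR}). Let $f,\tilde f$ be two solutions and let $\psi=1+|y|^2$. Test their difference with $\psi$ times its sign. Since $\Delta\psi\le0$,
\[
\frac d{dt}\|f-\tilde f\|\le\iint|u|\,\psi(y_*)\,|f-\tilde f|(dy)\,(f+\tilde f)(dy_*)
\le2\,\|f-\tilde f\|\int\la v\ra\,\psi\,(f+\tilde f).
\]
Uniqueness follows from (\ref{class}), and it implies the preservation of isotropy.

For existence, replace $h$ by $\min(h,k)$. Picard iteration gives global solutions, whose energy and time-integrated dissipation are at most $E(f_{\rm in})$. They are tight and uniformly Lipschitz in total variation, so a subsequence converges narrowly, locally uniformly in time. The energy bound lets us pass to the limit in the equation, and Fatou's lemma gives $\int_0^\infty D(f_t)\,dt\le E(f_{\rm in})$.

It remains to check (\ref{class}). With $E=E(f_t)$, the set $\{|y_*|^2\le2E\}$ has mass at least $1/2$. If $y_*$ lies in it and $|v|^2\ge8E$, then $|u|\ge|v|/2$ and
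\begin{equation}\label{rel}
|u|^2+|W|^2\ge\tfrac12|y|^2-|y_*|^2\ge\tfrac14|y|^2 .
\end{equation}
So (\ref{diss}) gives $\int|v||y|^2f_t\le C(D(f_t)+E^{3/2})$, and (\ref{class}) follows. The same compactness argument, together with uniqueness, gives the continuity with respect to $f_{\rm in}$.
\end{proof}

Variation of constants, written in rescaled variables, gives for Borel $\varphi\ge0$
\begin{equation}\label{duh}
\la g_\tau,\varphi\ra=\la g_0,\sigma_{0,\tau}\,\varphi(e^{\tau}\cdot)\ra+\int_0^\tau\la Q^+(g_r),\sigma_{r,\tau}\,\varphi(e^{\tau-r}\cdot)\ra\,dr,
\end{equation}
where $\sigma_{r,\tau}(v)=\exp\big(-\int_r^\tau\nu_{g_s}(e^{s-r}v)\,ds\big)$.

\section{Regularity properties of the collision operator}

\subsection{Conformal vector fields on the sphere}

For $p,q\in\R^3$, define the tangent vector field
\[
X_{p,q}(n)=p-(p\cdot n)n-q\times n,\qquad n\in\Sp^2 .
\]
The collision rule gives
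\begin{equation}\label{vprime}
v'=(z\cdot n)\,n+X_{p,q}(n),\qquad z=(1-a)v+av_*,\quad p=(1-b)v+bv_*,\quad q=bW .
\end{equation}

\begin{lem}\label{zeros}
If $(p,q)\ne0$, then $X_{p,q}$ has at most two zeros. For every $(p,q)$ there are $n_1,n_2\in\Sp^2$ such that
\[
|p\cdot n|\,\min_{j=1,2}|n-n_j|\le2\,|X_{p,q}(n)|\qquad\text{for all }n\in\Sp^2 .
\]
\end{lem}

\begin{proof}
Fix a direct orthonormal frame $(e_1,e_2,e_3)$. For $\zeta\in\mathbb C$ let
\[
N(\zeta)=\frac{(2\,{\rm Re}\,\zeta,\ 2\,{\rm Im}\,\zeta,\ 1-|\zeta|^2)}{1+|\zeta|^2},\qquad m(\zeta)=\big(1-\zeta^2,\ i(1+\zeta^2),\ -2\zeta\big).
\]
For the bilinear scalar product, $m\cdot m=m\cdot N=0$. Hence $N\times m=\pm im$, and the sign is $-$ by continuity from $\zeta=0$. With $Z=p+iq$ we get
\[
X_{p,q}(N(\zeta))\cdot m(\zeta)=Z\cdot m(\zeta)=(Z_1+iZ_2)-2Z_3\,\zeta+(iZ_2-Z_1)\,\zeta^2=:P(\zeta).
\]
The real and imaginary parts of $m$ span the tangent plane at $N$. So the zeros of $X_{p,q}$ other than $-e_3$ correspond to the roots of $P$. If $Z\neq0$, then $P\not\equiv0$ in any frame. Choosing a frame in which $-e_3$ is not a zero proves the first claim.

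For the second claim we may assume $p\ne0$. Given $n$ with $p\cdot n\ne0$, take $e_3=n$. Then $|P(0)|=|X_{p,q}(n)|$ and $|Z_3|\ge|p\cdot n|$. If $P(0)=0$, then $n$ is a zero. Otherwise write $P(\zeta)=P(0)(1-\mu_1\zeta)(1-\mu_2\zeta)$. As $\mu_1+\mu_2=2Z_3/P(0)$, some root satisfies $|\zeta|\le|P(0)|/|Z_3|$. Since $|N(\zeta)-n|\le2|\zeta|$, the claim holds with $\{n_1,n_2\}$ the set of zeros.
\end{proof}

\begin{lem}\label{rank}
Let $p\cdot q\neq0$, $\mu\ne0$ and $n\in\Sp^2$. Define $T:(0,\infty)\times SO(3)\to\R^3$ by
\[
T(\lambda,O)=\lambda\big[\mu\,(Op\cdot n)\,n+X_{Op,Oq}(n)\big].
\]
For either choice of sign there is $O$ such that $X_{Op,Oq}(n)=0$, $\pm Op\cdot n>0$ and $Oq\cdot n\ne0$. At such an $O$, the map $T$ has rank $3$ for every $\lambda$.
\end{lem}

\begin{proof}
For $r\ne0$ let $x_r$ solve $r\,x+q\times x=p$. Splitting $p$ into its parts along $q$ and orthogonal to $q$,
\[
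|x_r|^2=\frac{|p_\parallel|^2}{r^2}+\frac{|p_\perp|^2}{r^2+|q|^2},\qquad p_\parallel\neq0 .
\]
So $|x_r|=1$ for some $r$ of the given sign. Then $p\cdot x_r=r$, $q\cdot x_r=p\cdot q/r\neq0$ and $X_{p,q}(x_r)=0$. Choose $O$ with $Ox_r=n$.

At $(\lambda,O)$ the derivative of $T$ in $\lambda$ is a nonzero multiple of $n$. An infinitesimal rotation $\Omega\perp n$ changes the tangential part of $T$ by $\lambda[(Op\cdot n)\,\Omega\times n+(Oq\cdot n)\,\Omega]$. This is an invertible function of $\Omega\in n^\perp$.
\end{proof}

\subsection{Riesz potentials of the gain term}

The next estimate plays the role that the smoothing of $Q^+$ in $L^p$ plays in \cite{MM}.

\begin{theo}\label{gain}
Let $1\le\gamma<2$, and let $z,p,q$ be as in (\ref{vprime}). For all $y,y_*$ and all $x\in\R^3$,
\begin{equation}\label{g1}
\int h\,|v'-x|^{-\gamma}\,dn\le C_\gamma\,|z-x|^{1-\gamma}.
\end{equation}
For each $L>0$ there is a bounded nonincreasing function $\omega$, tending to $0$ at infinity, such that
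\begin{equation}\label{g2}
\int h\,|v'|^{-\gamma}\,\one_{|v'|\le L}\,dn\le\omega(|p|+|q|)\,|z|^{1-\gamma}.
\end{equation}
\end{theo}

\begin{proof}
Translating $v$ and $v_*$, we may take $x=0$. We have $(a-b)\,u\cdot n=p\cdot n-z\cdot n$ and $a-b\ge1/10$. By (\ref{vprime}), $|z\cdot n|\le|v'|$ and $|X_{p,q}(n)|\le|v'|$. Lemma \ref{zeros} then gives $h\le40\,|v'|/\min_j|n-n_j|$. Therefore
\begin{equation}\label{pt}
h\,|v'|^{-\gamma}\le40\,|z\cdot n|^{1-\gamma}\sum_{j=1,2}|n-n_j|^{-1}.
\end{equation}
Fix $r\in(1,2/\gamma)$. We claim that the functions $|e\cdot n|^{1-\gamma}|n-n_0|^{-1}$, for $e,n_0\in\Sp^2$, are bounded in $L^r(dn)$. This is clear on the set where $|e\cdot n|\ge1/2$ or $|n-n_0|\ge1/4$. On the rest of the sphere we use the height $\rho=e\cdot n$ and the longitude $\phi$. There $|n-n_0|\ge c(|\rho-\rho_0|+|\phi-\phi_0|)$. Integrating the $r$-th power in $\phi$ leaves
\[
C\int_{-1}^1|\rho|^{-r(\gamma-1)}\,|\rho-\rho_0|^{1-r}\,d\rho .
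\]
The two exponents add up to $r\gamma-1<1$, so this is bounded by H\"older's inequality. The claim and (\ref{pt}) give (\ref{g1}).

By H\"older's inequality, (\ref{g2}) follows if the measure of $\{|X_{p,q}|\le L\}$ tends to $0$ as $|p|+|q|\to\infty$. On the compact set $|p|+|q|=1$, the measure of $\{|X_{p,q}|\le\eps\}$ is upper semicontinuous in $(p,q)$. By Lemma \ref{zeros} it decreases to $0$ with $\eps$. The convergence is uniform by Dini's theorem, and we conclude by homogeneity.
\end{proof}

We denote by $C_0$ the constant in (\ref{g1}) for $\gamma=1$.

\subsection{Lower bounds on the collision terms}

\begin{lem}\label{lower}
Let $g$ be a probability measure with zero momentum, $\int\la v\ra|y|^2g<\infty$ and $U(g)\le V$. Then
\begin{itemize}
\item[(i)] $\nu_g(v)\ge\max\{|v|,\ M/2,\ 1/V\}$;
\item[(ii)] $D\ge c_1E/(36V)$ and $\int|w|\,g\le36\,VF$;
\item[(iii)] $\int|v||w|\,g\le8F+16M\int|w|\,g$;
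\item[(iv)] $D\ge c_1\int|v||y|^2g-4c_1\int|w|\,g\int|v||w|\,g$;
\item[(v)] $\la Q(g),|v|\ra\ge c_2F-4M^2$, for a constant $c_2>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Jensen's inequality gives $\nu_g\ge|v|$ and $\nu_g\ge1/V$. Also $\nu_g\ge M-|v|$.

(ii) A velocity ball of radius $1/(6V)$ has mass at most $1/6$. Fix $y_1$ and draw $y_2,y_3$ independently from $g$. With probability at least $1/2$, the three relative speeds all exceed $1/(6V)$. Since $2w_1=(w_1+w_2)+(w_1+w_3)-(w_2+w_3)$, we have $|w_1|^r\le\sum_{i<j}|w_i+w_j|^r$ for $r=1,2$. Integrating over that event, and then over $y_1$, gives
\[
\int|w|^rg\le36\,V\iint|u|\,|W|^r\,g(dy)g(dy_*).
\]
Moreover $\int|u|^3g(dy_*)\ge\nu_g(v)\int|u|^2g(dy_*)\ge|v|^2/V$. Now use (\ref{diss}).

(iii) Let $M_w=\int|w|g$. The set $\{|v_*|\le4M,\ |w_*|\le4M_w\}$ has mass at least $1/2$. If $y_*$ lies in it, $|v|\ge8M$ and $|w|\ge8M_w$, then $|u||W|\ge|v||w|/4$. These $y$ contribute at most $8F$, and the others at most $16MM_w$.

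(iv) Use (\ref{diss}) and (i), together with $\int|u|^3g(dy_*)\ge|v|^3$ and $|W|^2\ge|w|^2+|w_*|^2-2|w||w_*|$.

(v) The triangle inequality gives
\[
\Delta|v|\ge|u-J|+|J|-|u|-4\min(|v|,|v_*|),
\]
and $|u|\min(|v|,|v_*|)\le2|v||v_*|$. Write $u=re$ with $r\ge0$ and $e\in\Sp^2$, and let
\[
\Theta(e,r,W)=\int(e\cdot n)_+\big(|u-J|+|J|-|u|\big)\,dn .
\]
This function is continuous, nonnegative and homogeneous of degree one in $(r,W)$. If it vanishes, then $J$ lies on the segment $[0,u]$ whenever $e\cdot n>0$. For $r=0$ this forces $W=0$. For $r>0$ it forces $J=au$, that is, $(a-b)u_t=b\,W\times n$. This is impossible, because $\int h\,u\cdot(W\times n)\,dn=0<\int h\,|u_t|^2dn$. By compactness $\Theta\ge2c_2(r+|W|)$ for some $c_2>0$, and (v) follows.
\end{proof}

\subsection{Averages over rotations and dilations}

This subsection is used only for Theorem \ref{thT}. Let $O$ be a Haar-distributed rotation, and let $\lambda$ be an independent random variable with density $\lambda e^{-\lambda}$ on $(0,\infty)$.

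\begin{lem}\label{rot}
Let $0<\theta<1$, let $\xi,\eta\in\R^3$ be orthogonal, and set $Y=\xi\cdot Ov+\eta\cdot Ow$. Then
\begin{align}
\sup_{x\in\R}\EE|Y-x|^{-\theta}+\big|\EE e^{iY}\big|&\le C_\theta\,\big(|v|^2|\xi|^2+|w|^2|\eta|^2\big)^{-\theta/2},\label{r1}\\
\big|\EE e^{i\lambda Y}\big|&\le\big(|v\cdot w|\,|\xi|\,|\eta|\big)^{-\theta}.\label{r2}
\end{align}
\end{lem}

\begin{proof}
We have $Y={\rm tr}\,[O(v\xi^T+w\eta^T)]$. The matrix $v\xi^T+w\eta^T$ has rank at most two, and its two largest singular values $s_1\ge s_2$ satisfy
\[
s_1^2+s_2^2=|v|^2|\xi|^2+|w|^2|\eta|^2,\qquad s_1s_2=|v\times w|\,|\xi|\,|\eta| .
\]
Put $A=s_1+s_2$ and $B=s_1-s_2$. Then $A^2\ge|v|^2|\xi|^2+|w|^2|\eta|^2$ and
\[
(AB)^2=\big(|v|^2|\xi|^2-|w|^2|\eta|^2\big)^2+4(v\cdot w)^2|\xi|^2|\eta|^2 .
\]
By invariance of the Haar measure, $Y$ has the law of $s_1O_{11}+s_2O_{22}$. In terms of a uniform unit quaternion $(q_0,\dots,q_3)$ this equals $A(q_0^2-q_3^2)+B(q_1^2-q_2^2)$. So $Y$ has the law of
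\[
A\rho\cos\phi_1+B(1-\rho)\cos\phi_2,
\]
where $\rho$ is uniform on $[0,1]$, the $\phi_j$ are uniform on $[0,\pi]$, and all three are independent.

This expression is affine in $\rho$ with slope $\Sigma=A\cos\phi_1-B\cos\phi_2$. Integrating in $\rho$ bounds the left side of (\ref{r1}) by $C\,\EE|\Sigma|^{-\theta}$. Write $(B/A)\cos\phi_2=\cos\psi$ with $\psi\in[0,\pi]$. Then $\sin\psi\ge\sin\phi_2$ and $|\Sigma|\ge cA\,|\phi_1-\psi|\sin\psi$. Hence $\EE|\Sigma|^{-\theta}\le CA^{-\theta}$, which proves (\ref{r1}).

Finally, $\lambda\rho$ and $\lambda(1-\rho)$ are independent standard exponential variables. Therefore
\[
\EE e^{i\lambda Y}=\EE\frac1{1-iA\cos\phi_1}\;\EE\frac1{1-iB\cos\phi_2}=\frac1{\sqrt{(1+A^2)(1+B^2)}}\le(AB)^{-\theta},
\]
which proves (\ref{r2}).
\end{proof}

\section{Uniform estimates in the rescaled variables}

In this section $g$ is a solution of (\ref{resc}) with zero momentum. We fix a number $\bar V\ge C_0$ and assume $U(g_0)\le\bar V$. We write $E,D,M,F$ for the functionals evaluated at $g_\tau$. Then $E$ and $M$ are absolutely continuous, and for almost every $\tau$
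\begin{equation}\label{EM}
E'=2E-D,\qquad M'\ge c_2F-4M^2 .
\end{equation}

\subsection{Non-concentration of the velocities}

\begin{prop}\label{noncon}
Let $V(\tau)$ solve
\begin{equation}\label{V}
V'=C_0-(1+M/2)\,V,\qquad V(0)=U(g_0).
\end{equation}
Then $U(g_\tau)\le V(\tau)\le\bar V$ for all $\tau\ge0$.
\end{prop}

\begin{proof}
Apply (\ref{duh}) to $\varphi=|v-x|^{-1}$, for which $\varphi(e^sy)=e^{-s}|v-e^{-s}x|^{-1}$. We have $\sigma_{r,\tau}\le\exp(-\frac12\int_r^\tau M)$, and (\ref{g1}) gives $U(Q^+(g_r))\le C_0$. The resulting upper bound is the solution of (\ref{V}). The inequality $V\le\bar V$ follows from $V'\le C_0-V$.
\end{proof}

\subsection{The rotational energy of slow particles}

Set
\[
\delta=\min\Big\{\frac12,\frac1{2\bar V}\Big\},\qquad \gamma=2-\delta,\qquad L=\frac3{c_1},\qquad\Lambda=3L^\gamma,
\]
and
\[
\chi(y)=|w|^2\big(|v|^{-\gamma}-L^{-\gamma}\big)_+,\qquad S(g)=\int\chi\,g,\qquad\Psi=E+\Lambda S .
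\]

\begin{prop}\label{psi}
Assume $\Psi(g_0)<\infty$. Then $\Psi$ is absolutely continuous. There are constants $c_3>0$ and $C_3\ge1$, depending only on $\bar V$, such that almost everywhere
\begin{equation}\label{always}
\Psi'\le\Big(C_3-\frac{c_3}V\Big)\Psi+C_3 .
\end{equation}
For all $\bar M,\bar F>0$ there is $C_4=C_4(\bar V,\bar M,\bar F)$ such that
\begin{equation}\label{good}
\Psi'\le-\delta\,\Psi+C_4\qquad\text{almost everywhere on }\{M\le\bar M,\ F\le\bar F\}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the gain term.} Let $\Gamma=\la Q^+(g),\chi\ra$. Since $w'=w+n\times(v'-v)/\kappa$,
\begin{equation}\label{slow}
|v'|\le L\ \Longrightarrow\ \la y'\ra\le C_L\la y\ra .
\end{equation}
By (\ref{g2}) we get $\Gamma\le C\int(1+|y|^2)\,k(y)\,g(dy)$, where
\[
k(y)=\int\omega(|p|+|q|)\,|z|^{1-\gamma}g(dy_*)\le(2\bar V)^{\gamma-1}\Big(\int\omega(|p|+|q|)^{1/\delta}\,g(dy_*)\Big)^{\delta}.
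\]
Here we used H\"older's inequality and $\int|z|^{-1}g(dy_*)\le\bar V/a$. In particular $k$ is bounded, and
\begin{equation}\label{G1}
\Gamma\le C\,(1+E).
\end{equation}
Now suppose $M\le\bar M$ and $F\le\bar F$. By Lemma \ref{lower} (ii) and (iii),
\begin{equation}\label{A}
\int\big(|v|+|w|+|v||w|\big)\,g\le C(\bar V,\bar M,\bar F).
\end{equation}
Since $|p|+|q|\ge c|y|-C|y_*|$, it follows that $k(y)\to0$ as $|y|\to\infty$, uniformly over such $g$. Hence
\begin{equation}\label{G2}
\Lambda\Gamma\le E/2+C(\bar V,\bar M,\bar F).
\end{equation}

\emph{Step 2: the evolution of $S$.} We have $y\cdot\nabla\chi=\delta\chi-\gamma L^{-\gamma}|w|^2\one_{|v|<L}$. First test (\ref{resc}) with $\chi_j=\min(\chi,j|w|^2)$. As $y\cdot\nabla\chi_j\le2\chi_j$, Gronwall's lemma and (\ref{G1}) show that $S$ is locally bounded. We can then let $j\to\infty$ in the time-integrated identity, by dominated convergence in the drift term and monotone convergence in the other terms. Thus $S$ is absolutely continuous. Since $\nu_g-\delta\ge1/(2V)$, it satisfies
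\begin{equation}\label{S}
\Lambda S'\le-\frac{\Lambda S}{2V}-3\int_{|v|<L}|w|^2g+\Lambda\Gamma .
\end{equation}

\emph{Step 3: conclusion.} Inequality (\ref{always}) follows from (\ref{EM}), Lemma \ref{lower} (ii), (\ref{G1}) and (\ref{S}). If $M\le\bar M$ and $F\le\bar F$, then Lemma \ref{lower} (iv), (\ref{A}) and the choice of $L$ give
\[
E'\le2E-3\int_{|v|\ge L}|y|^2g+C\le-E+3\int_{|v|<L}|w|^2g+C .
\]
Adding (\ref{S}) and using (\ref{G2}) proves (\ref{good}).
\end{proof}

\subsection{Invariant sets}

Inequality (\ref{good}) applies only when $M$ and $F$ are bounded. This restriction is removed by three observations. If $F$ is large, then $M$ increases quickly. If $M$ is large, then $V$ decreases quickly. If $V$ is small, then $\Psi$ decreases by (\ref{always}). We combine them in one convex functional. Choose, in this order,
\begin{gather*}
V_*=\min\Big\{\bar V,\frac{c_3}{C_3+1}\Big\},\qquad \eta_1=\min\Big\{\frac1{\bar V},\frac\delta{4C_0}\Big\},\qquad \bar M=\frac{2(5C_3+1)}{\eta_1V_*},\\
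\eta_2=\min\Big\{\frac1{\bar M},\frac\delta{16\bar M^2}\Big\},\qquad \bar F=\frac{5C_3+1}{\eta_2c_2}.
\end{gather*}
For $N\ge1$, let $\mathcal K_N$ be the set of probability measures $g$ with zero momentum such that
\[
U(g)\le\bar V,\qquad \frac{\Psi(g)}N+\eta_1\max\{U(g),V_*\}-\eta_2\min\{M(g),\bar M\}\le2 .
\]
Every element of $\mathcal K_N$ satisfies $\Psi\le3N$. Conversely, $\mathcal K_N$ contains every probability measure with zero momentum, $U\le\bar V$ and $\Psi\le N$.

\begin{theo}\label{inv}
There is $N_0=N_0(\bar V)$ such that, for $N\ge N_0$, the set $\mathcal K_N$ is convex, narrowly compact and invariant under (\ref{resc}).
\end{theo}

\begin{proof}
The functionals $\Psi$ and $U$ are convex and narrowly lower semicontinuous. The momentum and $M$ are linear, and they are continuous on sets of bounded energy. So $\mathcal K_N$ is convex and compact.

Let $g_0\in\mathcal K_N$, and consider the absolutely continuous function
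\[
\mathcal L=\mathcal L_1+\mathcal L_2+\mathcal L_3=\frac\Psi N+\eta_1\max\{V,V_*\}-\eta_2\min\{M,\bar M\}.
\]
We have $\mathcal L(0)\le2$. By Proposition \ref{noncon} it is enough to show that $\mathcal L\le2$ for all $\tau$. For this it suffices that $\mathcal L'\le0$ almost everywhere on $\{2\le\mathcal L\le3\}$. On that set $1\le\Psi/N\le4$, and (\ref{always}), (\ref{V}) and (\ref{EM}) give
\[
\mathcal L_1'\le5C_3,\qquad \mathcal L_2'\le\eta_1C_0\le\delta/4,\qquad\mathcal L_3'\le4\eta_2\bar M^2\le\delta/4 .
\]
In each of the following four cases, one of these bounds improves.
\begin{itemize}
\item If $V\le V_*$, then $\mathcal L_1'\le-1+C_3/N$ by (\ref{always}).
\item If $V>V_*$ and $M>\bar M$, then $\mathcal L_2'\le\delta/4-(5C_3+1)$ by (\ref{V}).
\item If $M\le\bar M$ and $F>\bar F$, then $\mathcal L_3'\le\delta/4-(5C_3+1)$ by (\ref{EM}).
\item If $M\le\bar M$ and $F\le\bar F$, then $\mathcal L_1'\le-\delta+C_4/N$ by (\ref{good}).
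\end{itemize}
The four cases cover all possibilities. In each of them $\mathcal L'\le0$, provided that $N\ge N_0=2C_3+2C_4/\delta$.
\end{proof}

\subsection{Haff's law}

\begin{proof}[Proof of Theorem \ref{thH}]
Take $\bar V=\max\{C_0,U(f_{\rm in})\}$. By (\ref{data}), $\Psi(f_{\rm in})$ is finite. Take $N=\max\{N_0,\Psi(f_{\rm in})\}$. Then $g_\tau\in\mathcal K_N$ for all $\tau$, so that
\[
\bar V^{-2}\le\int|v|^2g_\tau\le E(g_\tau)\le3N .
\]
It remains to bound $\int|w|^2g_\tau$ from below for $\tau\ge\log2$.

For $R_0$ large and every $r\ge0$, the measure $g_r\otimes g_r$ gives mass at least $1/2$ to the compact set
\[
\big\{|y|\le R_0,\ |y_*|\le R_0,\ |u|\ge1/(6\bar V)\big\}.
\]
On this set $w'=w-(b/\kappa)\,n\times(u+W\times n)$ is a polynomial in $n$ whose odd part $-(b/\kappa)\,n\times u$ is not zero. It cannot vanish on an open subset of the sphere. By compactness, $\int h\,|w'|^2dn\ge c$ on this set. There we also have $|v'|\le2R_0$. Since $\nu_g(v)\le|v|+\sqrt{3N}$, we get $\sigma_{r,\tau}(v')\ge c$ for $\tau-\log2\le r\le\tau$. Formula (\ref{duh}) now gives $\int|w|^2g_\tau\ge c$.

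Finally, the second moments of $f_t$ are those of $g_\tau$ divided by $(1+t)^2$.
\end{proof}

\section{Self-similar solutions and their tails}

\subsection{Existence of a profile}

\begin{proof}[Proof of Theorem \ref{thE}]
Choose $\bar V\ge C_0$ and $N\ge N_0$ so large that $\mathcal K_N$ contains a given isotropic Gaussian measure. Let $\mathcal K$ be the set of isotropic elements of $\mathcal K_N$. It is nonempty, convex and narrowly compact. By Proposition \ref{cauchy} and Theorem \ref{inv}, the flow of (\ref{resc}) is a semigroup of continuous maps of $\mathcal K$ into itself.

Tykhonov's theorem states that a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. So the fixed points of the flow at time $2^{-j}$ form a nonempty compact set. These sets decrease with $j$, and hence have a common point $G$. It is fixed at all dyadic times, and therefore at all times by continuity. Property (\ref{class}) gives $\int|v||y|^2G<\infty$, and $U(G)\le\bar V$ excludes $G=\delta_0$.
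\end{proof}

\subsection{Regularity of the profiles}

From now on $G$ is an arbitrary profile, and constants may depend on $G$. We write $Q^+=Q^+(G)$ and $\nu=\nu_G$.

If $\nu_0=0$, then $Q(G)=0$ and $G$ is invariant under dilations, so that $G=\delta_0$. Hence $\nu_0>0$. The velocity marginal is even, and therefore
\[
\max\{\nu_0,|v|\}\le\nu(v)\le\nu_0+|v| .
\]
Letting $\tau\to\infty$ in (\ref{duh}), we obtain for $\varphi\ge0$
\begin{equation}\label{rep}
\la G,\varphi\ra=\int_0^\infty\la Q^+,\sigma_\tau\,\varphi(e^\tau\cdot)\ra\,d\tau,\qquad
\sigma_\tau(v)=\exp\Big(-\int_0^\tau\nu(e^sv)\,ds\Big).
\end{equation}
With (\ref{g1}) this gives first $U(G)\le C_0$, and then
\begin{equation}\label{neg}
\int|v|^{-\gamma}\,G<\infty\qquad\text{for all }\gamma\in[0,2).
\end{equation}
Next let $H=G+Q^+$, which is a finite isotropic measure. Averaging (\ref{duh}) over $\tau\in[0,1]$ gives $\la G,\varphi\ra\le\int_0^1\la H,\varphi(e^\tau\cdot)\ra\,d\tau$. The density of $\lambda$ is bounded below on $[1,e]$. Hence, with $\lambda$ and $O$ as in Lemma \ref{rot},
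\begin{equation}\label{dom}
\int\la v\ra\,\varphi\,G\le C\int\la v\ra\,\EE\,\varphi(\lambda Oy)\,H(dy)\qquad\text{for all }\varphi\ge0 .
\end{equation}

\begin{lem}\label{angle}
For $1/2<\theta<1$ we have $\int\la v\ra\,|v\cdot w|^{-\theta}H<\infty$.
\end{lem}

\begin{proof}
Let $\ell=w+v\times n/\kappa$. Since $J\cdot(n\times J)=0$, we have $v'\cdot w'=v\cdot w-J\cdot\ell$. For fixed $y$ and $n$, this is a constant plus $\xi\cdot v_*+\eta\cdot w_*$, where
\[
\xi=K_n\ell,\qquad\eta=-n\times\xi .
\]
These two vectors are orthogonal and $|\xi|\ge b|\ell|$. By (\ref{r1}), the average of $|v'\cdot w'|^{-\theta}$ over the rotations of $y_*$ is at most $C(|v_*||\ell|)^{-\theta}$.

If $e$ is a unit vector orthogonal to $v$, then $e\cdot\ell$ is an affine function of $n$ with slope $|v|/\kappa$. Thus $\int|\ell|^{-\theta}dn\le C|v|^{-\theta}$. Since $h\la v'\ra\le\la v\ra\la y\ra\la v_*\ra\la y_*\ra$ and $G$ is isotropic,
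\[
\int\la v\ra\,|v\cdot w|^{-\theta}\,Q^+\le C\Big(\int\la v\ra\la y\ra|v|^{-\theta}\,G\Big)^2 .
\]
The right side is finite by (\ref{prof}), (\ref{neg}) and the Cauchy--Schwarz inequality. The same bound for $G$ follows from (\ref{rep}), because $\int_0^\infty e^{(1-2\theta)\tau}d\tau<\infty$.
\end{proof}

For fixed $n$, formula (\ref{vprime}) can be written $v'=T(y)+T_*(y_*)$, with
\begin{equation}\label{split}
T(y)=(1-a)(v\cdot n)n+X_{(1-b)v,\,bw}(n),\qquad T_*(y_*)=a(v_*\cdot n)n+X_{bv_*,\,bw_*}(n).
\end{equation}
Also $\ell(y)=(w\cdot n)n+X_{w,\,-v/\kappa}(n)$. Lemma \ref{rank} applies to each of $T$, $T_*$ and $\ell$, along the orbit $\{\lambda Oy\}$ of any state with $v\cdot w\ne0$.

\begin{prop}\label{ac}
The measure $G$ has a density.
\end{prop}

\begin{proof}
Fix $n$, and fix $y,y_*$ with $v\cdot w\neq0$ and $v_*\cdot w_*\ne0$. Consider the map that sends $(\lambda,O,\lambda_*,O_*)$ to the state $y'$ produced by the collision of $\lambda Oy$ with $\lambda_*O_*y_*$. We use $(\ell(y'),v')$ as linear coordinates for $y'$. By (\ref{rule}), $\ell(y')=\ell(\lambda Oy)$ does not depend on the second particle. By Lemma \ref{rank} for $\ell$ and for $T_*$, the map has rank $6$ at some point. It is real analytic on a connected manifold, so it has rank $6$ almost everywhere. Preimages of Lebesgue null sets are therefore null.

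By Lemma \ref{angle}, $H$ does not charge $\{v\cdot w=0\}$. So (\ref{dom}) shows that $Q^+$ has a density. By (\ref{rep}), so does $G$.
\end{proof}

\subsection{Upper bounds on the tails}

Let $m_s=\int\la v\ra\la y\ra^sG$. We know that $m_2<\infty$.

\begin{lem}\label{tube}
Let $1/2<\theta<1$ and $2\le s<3\theta+\nu_0$. If $m_{s-\theta}<\infty$, then $\int_{|v|\le L}\la y\ra^sG<\infty$ for every $L>0$.
\end{lem}

\begin{proof}
Fix $n,y,y_*$. Let $\mathsf v=T(Oy)+T_*(\lambda O_*y_*)$, where $O_*$ is an independent copy of $O$. For $k\in\R^3$,
\[
k\cdot T(y)=(k-K_nk)\cdot v-b\,(n\times k)\cdot w,\qquad k\cdot T_*(y_*)=K_nk\cdot v_*-b\,(n\times k)\cdot w_* .
\]
In both expressions the two coefficient vectors are orthogonal. Moreover $|k-K_nk|\ge(1-b)|n\times k|$ and $|K_nk|\ge b|k|$. Applying (\ref{r1}) to the first and (\ref{r2}) to the second gives
\[
\big|\EE e^{ik\cdot\mathsf v}\big|\le C\,|y|^{-\theta}\,|v_*\cdot w_*|^{-\theta}\,|k|^{-\theta}\,|n\times k|^{-2\theta}.
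\]
We use Esseen's inequality $\mathbb P(|\mathsf v|\le\eps)\le C\eps^3\int_{|k|\le1/\eps}|\EE e^{ik\cdot\mathsf v}|\,dk$. It is obtained by testing against a nonnegative function whose Fourier transform is supported in a ball. Since $\theta<1$, it yields
\[
\mathbb P(|\mathsf v|\le\eps)\le C\,\eps^{3\theta}\,|y|^{-\theta}\,|v_*\cdot w_*|^{-\theta}.
\]
Now let $\eps\le L$, and use $h\le\la v\ra\la v_*\ra$ and (\ref{slow}). We use the isotropy of $G$ in the variable $y$, and (\ref{dom}) in the variable $y_*$. This gives
\[
\int_{|v|\le\eps}\la y\ra^s\,Q^+\le C\,\eps^{3\theta}\int\la v\ra\la y\ra^s|y|^{-\theta}G\ \int\la v\ra\,|v\cdot w|^{-\theta}H\le C\,\eps^{3\theta},
\]
by the hypothesis, (\ref{neg}) and Lemma \ref{angle}. Finally, (\ref{rep}) and $\sigma_\tau\le e^{-\nu_0\tau}$ give
\[
\int_{|v|\le L}\la y\ra^sG\le C\int_0^\infty e^{(s-\nu_0)\tau}\,(Le^{-\tau})^{3\theta}\,d\tau<\infty .\qedhere
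\]
\end{proof}

\begin{lem}\label{povz}
Let $s>2$. Suppose that $m_{s-2}<\infty$ and that $\int_{|v|\le L}\la y\ra^sG<\infty$ for every $L$. Then $m_s<\infty$.
\end{lem}

\begin{proof}
Let $\Phi(x)=x^{s/2}$ on $[0,R]$, and continue it by its tangent line for $x\ge R$. The function $\Phi$ is convex, $\Phi(0)=0$ and $2x\Phi'(x)\le s\Phi(x)$. Since $m_2<\infty$, we may test (\ref{prof}) with $\Phi(|y|^2)$. This gives
\begin{equation}\label{test}
-\la Q(G),\Phi(|y|^2)\ra\le s\int\Phi(|y|^2)\,G .
\end{equation}
Let $x=|y|^2$ and $x_*=|y_*|^2$, and assume by symmetry that $x\ge x_*$. Convexity gives
\[
\Phi(|y'|^2)+\Phi(|y_*'|^2)\le\Phi(x+x_*-d)\le\Big(1-\frac d{x+x_*}\Big)\Phi(x+x_*).
\]
Hence $\Delta\Phi\le Cx_*x^{s/2-1}-d\,\Phi(x)/(2x)$. By (\ref{diss}) and the first inequality in (\ref{rel}), which holds for all $y,y_*$,
\[
\int h\,\Delta\Phi\,dn\le|u|\Big(Cx_*x^{s/2-1}-\frac{c_1}4\big(\Phi(x)+\Phi(x_*)\big)\Big).
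\]
We insert this in (\ref{test}) and use $\nu(v)\ge|v|$:
\[
\frac{c_1}4\int|v|\,\Phi(|y|^2)\,G\le s\int\Phi(|y|^2)\,G+C\,m_2\,m_{s-2}.
\]
The constant does not depend on $R$. The part of the integral on the right where $|v|\ge8s/c_1$ is absorbed by the left side. The remaining part is bounded uniformly in $R$ by hypothesis. Letting $R\to\infty$ gives $\int|v||y|^sG<\infty$, and hence $m_s<\infty$.
\end{proof}

Given $s<3+\nu_0$, choose $\theta\in(1/2,1)$ such that $s<3\theta+\nu_0$. Starting from $m_2<\infty$, the two lemmas raise the order of the finite moments in steps of size at most $\theta$. Therefore
\begin{equation}\label{up}
\int\la v\ra\la y\ra^s\,G<\infty\qquad\text{for all }s<3+\nu_0 .
\end{equation}

\subsection{Lower bounds on the tails}

\begin{lem}\label{ball}
There are $c_5,c>0$ such that, for all small $\eps$,
\[
Q^+\big(|v|\le\eps,\ c_5\le|w|\le1/c_5\big)\ge c\,\eps^3 .
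\]
\end{lem}

\begin{proof}
By Lemma \ref{angle}, the support of $Q^+$ contains a point $y_0$ with $v_0\cdot w_0\ne0$. Fix $n$. By Lemma \ref{rank} there are rotations $O,O_*$ such that $T(Oy_0)$ is a positive multiple of $n$ and $T_*(O_*y_0)$ is a negative multiple of $n$. Choose $\lambda,\lambda_*>1$ such that
\[
T(\lambda Oy_0)+T_*(\lambda_*O_*y_0)=0 .
\]
Consider the collision of $\lambda Oy_0$ with $\lambda_*O_*y_0$. It has $v'=0$ by (\ref{split}). It has $h>0$, because $v\cdot n>0>v_*\cdot n$. It has $w'\ne0$, because $w'\cdot n=w\cdot n\neq0$. Moreover $v'$ has rank $3$ as a function of $(\lambda,O)$.

We apply the inverse function theorem with parameters. There are a bounded neighborhood $\mathcal O$ of $y_0$ and a number $\bar\lambda$ with the following property. For all $y,y_*\in\mathcal O$ and all small $\eps$, the set of $(\lambda,O,\lambda_*,O_*)\in([1,\bar\lambda]\times SO(3))^2$ for which the collision of $\lambda Oy$ with $\lambda_*O_*y_*$ satisfies
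\[
|v'|\le\eps,\qquad h\ge c_5,\qquad c_5\le|w'|\le1/c_5
\]
has measure at least $c\,\eps^3$. By rotation invariance this measure does not depend on $n$.

On the other hand, (\ref{rep}) and the isotropy of $Q^+$ give
\[
G\ge c\int_{\mathcal O}Q^+(dy)\int_1^{\bar\lambda}d\lambda\int dO\ \delta_{\lambda Oy},
\]
and $Q^+(\mathcal O)>0$. Inserting this bound twice in the definition of $Q^+$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thT}]
In view of Proposition \ref{ac} and (\ref{up}), it remains to prove (\ref{low}), which implies the divergence of the critical moments. It is enough to consider large $R$.

If $|v|\le e^{-\tau}$, then $\sigma_\tau(v)\ge e^{-\nu_0\tau-1}$. In (\ref{rep}) we keep only the times $0\le\tau-\log(R/c_5)\le1$, and we apply Lemma \ref{ball} with $\eps=e^{-\tau}$. This gives
\begin{equation}\label{spin}
G\big(|v|\le1,\ R\le|w|\le CR\big)\ge c\,R^{-3-\nu_0},
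\end{equation}
which proves the first bound in (\ref{low}).

By (\ref{rep}), the set $\{|v_*|\ge2,\ |y_*|\le R_0\}$ has positive $G$-measure for some $R_0$. Take $y_*$ in this set and $y$ in the set in (\ref{spin}). Then $|u|\ge1$. The vectors $n$ with $h\ge1/2$ and $|w\times n|\ge|w|/10$ form a set whose measure is bounded below. For such $n$ and large $R$, (\ref{vprime}) gives $cR\le|v'|\le CR$. Hence
\[
Q^+\big(cR\le|v|\le CR\big)\ge c\,R^{-3-\nu_0}.
\]
If $|v|\ge1$ and $\tau\le1/|v|$, then $\sigma_\tau(v)\ge c$. A last application of (\ref{rep}) gives $G(|v|\ge cR)\ge c\,R^{-4-\nu_0}$. This is the second bound in (\ref{low}).
\end{proof}

\section{Perspectives}

We have not proved that the profile is unique, or that solutions converge to it. Theorem \ref{thT} holds for each profile with its own value of $\nu_0$.

\medskip
\noindent{\bf Conjecture 1.} For each $(\alpha,\beta,\kappa)$ there is only one profile, and it is the narrow limit of $g_\tau$ for all data satisfying (\ref{data}).

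\medskip
Formula (\ref{rep}) suggests that the spin tail is determined by the density of $Q^+$ at $v=0$. This leads to a sharper form of Theorem \ref{thT}.

\medskip
\noindent{\bf Conjecture 2.} The quantities $R^{3+\nu_0}G(|w|\ge R)$ and $R^{4+\nu_0}G(|v|\ge R)$ have finite positive limits as $R\to\infty$.

\medskip
The boundary values $\alpha=1$ and $\beta=1$ are not covered here, and neither are rough disks in the plane. For disks, one collision spreads $v'$ only over a curve. An analogue of Theorem \ref{gain} can then hold only for $\gamma<1$, which is too little for Proposition \ref{psi}.

\end{document}
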